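\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Cutoff profile of Macdonald walks]{The cutoff profile of noncolliding Macdonald walks on a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Noncolliding Macdonald walks on a circle are lattice versions of Dyson's Brownian motion, with a discrete circular $\beta$-ensemble as equilibrium. For every $\beta>0$, and for Poisson as well as Bernoulli steps, we prove cutoff in total variation and compute the cutoff time, the window and the limit profile. The numbers of particles and of vacancies may tend to infinity at any relative speed.
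\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Dyson's Brownian motion \cite{dys} has lattice analogues for every inverse temperature $\beta>0$, whose jump rates are the coefficients of the Jack or Macdonald difference operators \cite{gor-shk,hua,pet,gor-hua}. At $\beta=2$ they describe independent walkers conditioned never to collide. On a circle they become finite Markov chains, with a circular version of the discrete $\beta$-ensembles of \cite{bor-gor-gui} as stationary law. The problem addressed here is how long these chains take to reach equilibrium, and whether they do so abruptly.

For the corresponding diffusions much is known. Cutoff holds for Brownian motion on the classical compact symmetric spaces \cite{mel}, for the Dyson--Ornstein--Uhlenbeck process \cite{bou-cha-lab}, and, under the product condition, for nonnegatively curved diffusions in general \cite{sal}. On the discrete circle, the profile of the simple exclusion process was found in \cite{lac}. For noncolliding walks on the circle the results that we know of concern $\beta=2$, where the transition probabilities are determinants: the long time behaviour is studied in \cite{gui-lec-tar} and the mixing time in \cite{ben-tar}. We claim no novelty for the mixing time at $\beta=2$. For other values of $\beta$ we are not aware of any earlier determination of the mixing time, even up to a constant factor.

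Below the problem is solved for all $\beta=2g>0$. There are $N$ particles and $m$ vacancies, and we assume only that $K=\min(N,m)\to\infty$. Around the time $\gamma^{-1}\log K$, with $\gamma$ an explicit rate, the total variation distance to equilibrium turns out to be
\begin{equation*}
\erf\bigl(\tfrac12\sqrt g\,|X|\,e^{-\gamma t}\bigr)+o(1),
\end{equation*}
where $X$ is the first Fourier coefficient of the initial configuration. The error is uniform over all initial configurations, and the walk need not be reversible.

We follow the spectral method of \cite{dia-sha}, in the form given to it in \cite{tey} for computing profiles. The spectral decomposition itself is known from the compact Ruijsenaars model \cite{die-vin,die-gor}. The obstacle is the size of the eigenfunctions. At $\beta=2$ they are characters of a fusion ring, and the positivity of the fusion coefficients shows that they are largest at the packed configuration. For general $\beta$ that positivity is not known. We replace it by a bound that loses a constant factor per elementary excitation and is symmetric in particles and vacancies. This loss is small enough to leave the profile intact.

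Section \ref{sec2} defines the walks. Section \ref{sec3} bounds the eigenfunctions, and Section \ref{sec4} weighs this bound against the eigenvalues. The cutoff theorem is stated and proved in Section \ref{sec5}. Up to that point we observe the gaps between the particles; Section \ref{sec6} treats their actual positions when $g$ is an integer. Appendix \ref{app} contains an estimate for Weyl's dimension formula.

\begin{note}
We fix $g>0$. For integers $N,m\geq2$ we put
\begin{gather*}
L=Ng+m,\qquad \alpha=\frac{2\pi}{L},\qquad [x]=\sin\frac{\alpha x}{2},\qquad \theta_*=\frac{\alpha Ng}{2},\\
K=\min(N,m),\qquad K_0=\tfrac12\min(Ng,m).
\end{gather*}
Thus $\alpha K_0=\min(\theta_*,\pi-\theta_*)$ and $\sin\theta_*\asymp\alpha K$. Positive constants $c,C,c_1,C_1,\ldots$ may depend on $g$ and on the step distribution, but never on $N$, $m$ or a state. For partitions we use the conventions of \cite{mac}: $\lambda'$ is the conjugate of $\lambda$, $\ell(\lambda)$ is its length, and $\mathsf a,\mathsf l$ are the arm and leg lengths of a box $(i,j)$.
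\end{note}

\section{Walks on bounded partitions}\label{sec2}

\subsection{Rods and holes}
The state space is
\begin{equation*}
\Lambda=\{\lambda\in\mathbb Z^N\mid m\geq\lambda_1\geq\cdots\geq\lambda_N=0\}.
\end{equation*}
For $\kappa\in\mathbb Z^N$ we write $\underline\kappa=\kappa-\kappa_N(1,\ldots,1)$. To $\lambda\in\Lambda$ we attach the points
\begin{equation*}
x_j(\lambda)=\lambda_j+\rho_j-\frac{|\lambda|}{N},\qquad z_j(\lambda)=e^{\mathrm i\alpha x_j(\lambda)},\qquad\text{where}\quad \rho_j=\frac g2(N+1-2j).
\end{equation*}
Note that $z_1\cdots z_N=1$. The arcs of length $g$ centred at the $x_j$ in $\mathbb R/L\mathbb Z$ are called \emph{rods}. Their complement splits into $m$ arcs of length one, called \emph{holes}. There are $\lambda_j-\lambda_{j+1}$ holes between rods $j+1$ and $j$, and $m-\lambda_1$ holes between rods $1$ and $N$. The resulting \emph{tiling} of the circle determines $\lambda$, because $x(\lambda)$ lies in the alcove $x_1>\cdots>x_N>x_1-L$, $\sum x_j=0$.

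\subsection{Difference operators}
For $J\subset\{1,\ldots,N\}$ with indicator vector $1_J$, let
\begin{equation*}
V_J(\lambda)=\prod_{j\in J,\,k\notin J}\frac{[x_j-x_k+g]}{[x_j-x_k]},\qquad
(D_r\varphi)(\lambda)=\sum_{|J|=r}V_J(\lambda)\,\varphi(\underline{\lambda+1_J}).
\end{equation*}
Let $\pi$ be the probability measure on $\Lambda$ with
\begin{equation*}
\pi(\lambda)\ \propto\prod_{j<k}\frac{[x_j-x_k]}{[(k-j)g]}\prod_{0\leq l<\lambda_j-\lambda_k}\frac{[l+(k-j+1)g]}{[l+1+(k-j-1)g]} .
\end{equation*}
This is a lattice version of the weight $\prod_{j<k}|z_j-z_k|^{2g}$, to which it is proportional when $g=1$. With $q=e^{\mathrm i\alpha}$, we regard the monic Macdonald polynomial $P_\nu(z;q,q^g)$ as a function on $\Lambda$ by substituting $z=z(\lambda)$. We also need
\begin{equation*}
\Phi(x)=\frac{[x+g][x+1-g]}{[x][x+1]},\qquad \Psi(x)=\frac{[x+1][x+g-1]}{[x][x+g]},
\end{equation*}
considered on the intervals $g\leq x\leq L-g-1$ and $1\leq x\leq L-g-1$, respectively.

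The following facts are due to van Diejen and Vinet \cite[Section 4]{die-vin}. We use them in the language of bounded partitions of \cite[Sections 2, 3, 5 and 6]{die-gor}, at elliptic nome zero and combined with the symmetry \cite[VI (6.6)]{mac}.

\begin{proposition}[Spectral Data]\label{data:prp}
\emph{(i)} The coefficient $V_J(\lambda)$ vanishes unless $\mu=\underline{\lambda+1_J}$ belongs to $\Lambda$. In that case it is positive, and $\pi(\lambda)V_J(\lambda)=\pi(\mu)V_{J^c}(\mu)$.

\emph{(ii)} For $\nu\in\Lambda$ one has $D_rP_\nu=e_r(z(\nu))P_\nu$, where $e_r$ is the elementary symmetric polynomial.

\emph{(iii)} The $P_\nu$, $\nu\in\Lambda$, form an orthogonal basis of $L^2(\pi)$, with squared norms
\begin{equation}\label{norm}
h_\nu=\prod_{j<k}\ \prod_{0\leq l<\nu_j-\nu_k}\Phi\bigl(l+(k-j)g\bigr).
\end{equation}
\end{proposition}

Since the tiling determines the state, the joint spectrum of the $D_r$ is simple. We put $\varphi_\nu=P_\nu/\sqrt{h_\nu}$ and
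\begin{equation*}
X(\lambda)=z_1(\lambda)+\cdots+z_N(\lambda),\qquad M=X(0)=\frac{[Ng]}{[g]}\asymp K.
\end{equation*}
Each $X(\lambda)$ is an eigenvalue of the nonnegative matrix $D_1$, whose row sums equal $M$. Hence $|X|\leq M$.

\subsection{Transition probabilities}
The \emph{Poisson walk} with parameter $v\in[0,1]$ runs in continuous time and has generator
\begin{equation*}
vD_1+(1-v)D_{N-1}-M .
\end{equation*}
Here one rod at a time jumps over an adjacent hole, forwards or backwards. The \emph{Bernoulli walk} with parameter $u\in(0,1)$ runs in discrete time and has transition matrix
\begin{equation*}
\prod_{j}\bigl(1+uz_j(0)\bigr)^{-1}\sum_{0\leq r\leq N}u^rD_r .
\end{equation*}
Here any set of rods may advance at once. In these two cases we put, respectively,
\begin{equation*}
F(\theta)=-ve^{\mathrm i\theta}-(1-v)e^{-\mathrm i\theta}\qquad\text{and}\qquad F(\theta)=-\log(1+ue^{\mathrm i\theta}).
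\end{equation*}
By Proposition \ref{data:prp}, the probability $T_t(\mu,\lambda)$ to pass from $\mu$ to $\lambda$ in time $t$ satisfies
\begin{equation}\label{kernel}
\frac{T_t(\mu,\lambda)}{\pi(\lambda)}=\sum_{\nu\in\Lambda}e^{-tE_\nu}\varphi_\nu(\mu)\overline{\varphi_\nu(\lambda)},\qquad
E_\nu=\sum_j\bigl(F(\alpha x_j(\nu))-F(\alpha\rho_j)\bigr).
\end{equation}

Only the following properties of $F$ will be used. It is smooth and $2\pi$-periodic, $F(-\theta)=\overline{F(\theta)}$, and its real part $f$ obeys
\begin{equation}\label{W}
f'(\theta)=W(\theta)\sin\theta\quad\text{with $W$ smooth, even and positive.}
\end{equation}
Indeed, $W=1$ for the Poisson walk and $W=u/(1+u^2+2u\cos\theta)$ for the Bernoulli walk. The time scale is set by
\begin{equation}\label{gamma}
\boxed{\gamma=\alpha\,W(\theta_*)\sin\theta_*,}
\end{equation}
so that $\gamma\asymp\alpha^2K$.

\section{Eigenfunctions}\label{sec3}

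\subsection{Cutting a tiling}
For partitions $\kappa^\pm$ with $\ell(\kappa^+)+\ell(\kappa^-)\leq N$ and $\kappa_1^++\kappa_1^-\leq m$, let
\begin{equation*}
\kappa=(\kappa^+;\kappa^-)=(\kappa^+_1,\kappa^+_2,\ldots,0,\ldots,0,\ldots,-\kappa^-_2,-\kappa^-_1)\in\mathbb Z^N
\end{equation*}
and $\|\kappa\|=|\kappa^+|+|\kappa^-|$. By the \emph{boxes of $\kappa$} we mean the $\|\kappa\|$ boxes of the two diagrams together. Since $\underline\kappa\in\Lambda$, we may write $P_\kappa,\varphi_\kappa,h_\kappa,E_\kappa$ for the objects labelled by $\underline\kappa$.

Lift the tiling of $\nu\in\Lambda$ to $\mathbb R$. A \emph{cut} is a pair of tile endpoints $y_0<y_1<y_0+L$. Push the $N$ rods lying between $y_1-L$ and $y_1$ towards $y_0$, until they form a single block, and let $\sigma$ be the centre of that block. Each rod travels a distance equal to the number of holes between it and $y_0$. The original centres are therefore
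\begin{equation}\label{cut}
\rho_j+\sigma+\kappa_j\qquad(1\leq j\leq N),
\end{equation}
where $\kappa=(\kappa^+;\kappa^-)$, and $\kappa^+$ and $\kappa^-$ list the distances travelled on the right and on the left of $y_0$. We call $\kappa$ the \emph{shape} of the cut.

\subsection{Norms and duality}

\begin{lemma}[Summability]\label{sum:lem}
On its interval, $|\log\Phi(x)|\leq C\min(x,L-x)^{-2}$. Hence $\sum_{x\in S}|\log\Phi(x)|\leq C$ whenever the points of $S$ are at least $\min(1,g)$ apart. The same holds for $\Psi$.
\end{lemma}

\begin{proof}
Both functions have the form $[x+a][x+b]/([x][x+a+b])$ with $|a|,|b|\leq1+g$, and all four arguments lie between $\min(1,g)$ and $L-\min(1,g)$. The logarithm thus equals $-ab\,\frac{d^2}{dy^2}\log[y]$ at a point $y$ in the convex hull of the arguments. This derivative is at most $\frac{\pi^2}4\min(y,L-y)^{-2}$ in modulus, and $\min(y,L-y)\geq c\min(x,L-x)$.
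\end{proof}

\begin{lemma}[Norms]\label{norm:lem}
\emph{(i)} For a partition $\nu$ with $\ell(\nu)\leq N$ and $\nu_1\leq m$, the product \eqref{norm} equals $R_\nu/b_\nu$, where
\begin{equation*}
b_\nu=\prod_{(i,j)\in\nu}\frac{[\mathsf a+(\mathsf l+1)g]}{[\mathsf a+1+\mathsf lg]},\qquad
R_\nu=\prod_{(i,j)\in\nu}\frac{[Ng+j-1-(i-1)g]}{[Ng+j-ig]} .
\end{equation*}

\emph{(ii)} One has $C^{-\|\kappa\|}\leq h_\kappa\leq C^{\|\kappa\|}$.
\end{lemma}

\begin{proof}
The factors of \eqref{norm} are $\Phi(\nu_i-j+(k-i)g)$, taken over all triples with $\nu_k<j\leq\nu_i$. For a fixed box $(i,j)$ the product over $k=\nu_j'+1,\ldots,N$ telescopes to
\begin{equation*}
\frac{[\mathsf a+(N+1-i)g]}{[\mathsf a+(\mathsf l+1)g]}\,\frac{[\mathsf a+1+\mathsf lg]}{[\mathsf a+1+(N-i)g]} .
\end{equation*}
Along a row, $\mathsf a$ and $j-1$ take the same values. This gives \emph{(i)}.

For \emph{(ii)} use the same triples with $\kappa$ in place of $\nu$. Assign a triple to the box $(i,j)$ of $\kappa^+$ if $j>0$, and to the box $(N+1-k,1-j)$ of $\kappa^-$ if $j\leq0$. The arguments of $\Phi$ assigned to one box are at least $g$ apart, so Lemma \ref{sum:lem} applies.
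\end{proof}

Interchanging rods and holes, and dividing all lengths by $g$, produces the model with parameters $(m,N,1/g)$ in place of $(N,m,g)$. We mark its objects by a tilde.

\begin{lemma}[Duality]\label{dual:lem}
For $\nu\in\Lambda$, let $\tilde\nu=\underline{\nu'}\in\tilde\Lambda$, with $\nu'$ read as a vector in $\mathbb Z^m$. Up to a reflection of the circle, the tiling of $\tilde\nu$ is that of $\nu$ with rods and holes interchanged. Moreover, $\|\varphi_\nu\|_\infty\leq\|\tilde\varphi_{\tilde\nu}\|_\infty$.
\end{lemma}

\begin{proof}
Up to a common translation, the holes of $\nu$ have centres $j-g\nu'_j$, whereas $g\tilde x_j(\tilde\nu)=g\nu_j'-j+\text{const}$. This proves the first claim.

Let $\mu\in\Lambda$ and $z=z(\mu)$, and let $w_1,\ldots,w_m$ be the images under $y\mapsto e^{\mathrm i\alpha y}$ of the centres of the holes of $\mu$. Up to order and a common unimodular factor, $w=\tilde z(\tilde\mu)$ for some $\tilde\mu\in\tilde\Lambda$. Integrating $e^{\mathrm i\alpha ly}$ over the circle, tile by tile, relates the power sums:
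\begin{equation}\label{power}
[lg]\,p_l(z)+[l]\,p_l(w)=0\qquad(l\geq1).
\end{equation}
Macdonald's duality \cite[VI (5.1)]{mac} states that the substitution $p_l\mapsto(-1)^{l-1}\frac{1-q^l}{1-q^{gl}}p_l$ sends $P_\nu(\,\cdot\,;q,q^g)$ to $Q_{\nu'}(\,\cdot\,;q^g,q)$. The latter is $P_{\nu'}(\,\cdot\,;q^g,q)$ times a scalar of modulus $1/b_\nu$. By the tableau formula \cite[VI (7.13$'$)]{mac}, both symmetric functions are regular at our parameters, since their denominators involve only sines $[x]$ with $0<x<L$. Evaluating at $-q^{(g-1)/2}w$ and using \eqref{power}, we find
\begin{equation*}
|P_\nu(z;q,q^g)|=b_\nu^{-1}|P_{\nu'}(w;q^g,q)| .
\end{equation*}
This holds first for irrational $g$, when $[lg]\neq0$, and then for all $g>0$ by continuity.

Finally $\tilde b_{\nu'}=1/b_\nu$, and the identity $[x]=[L-x]$ gives $\tilde R_{\nu'}=R_\nu$. Lemma \ref{norm:lem}(i) yields $\tilde h_{\tilde\nu}=b_\nu^2h_\nu$, whence $|\varphi_\nu(\mu)|=|\tilde\varphi_{\tilde\nu}(\tilde\mu)|$.
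\end{proof}

\subsection{A uniform bound}

\begin{proposition}[Size of the Eigenfunctions]\label{size:prp}
If $\kappa$ is the shape of any cut of $\nu\in\Lambda$, then
\begin{equation}\label{size}
\|\varphi_\nu\|_\infty\leq\prod_{(i,j)\in\kappa}C_0\Bigl(1+\frac{K}{i+j}\Bigr),
\end{equation}
where $C_0\geq 1$ depends only on $g$.
\end{proposition}

\begin{proof}
We first prove \eqref{size} with $N$ in place of $K$. By \eqref{cut}, the set $z(\nu)$ is obtained from $z(\underline\kappa)$ through multiplication by a scalar $\chi$. Both sets have product $1$, so $\chi^N=1$. The function $\lambda\mapsto\chi^{|\lambda|}\varphi_\kappa(\lambda)$ is then a joint eigenfunction with eigenvalues $\chi^re_r(z(\underline\kappa))=e_r(z(\nu))$. Since the joint spectrum is simple, $|\varphi_\nu|=|\varphi_\kappa|$. We may thus assume $\nu=\underline\kappa$.

Write $P_\nu=\sum_T\psi_Tz^T$, summed over the semistandard tableaux of shape $\nu$ with entries at most $N$ \cite[VI (7.13$'$)]{mac}. Telescoping the formula \cite[VI (6.24)(ii)]{mac} along the rows gives
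\begin{equation*}
\psi_T=\prod_{(n,j,k)}\Psi\bigl(k-j+g(d_{n,j}-d_{n,k})\bigr).
\end{equation*}
Here $d_{n,j}$ is the number of entries $\leq n$ in column $j$, and the product is over the triples with $j<k$ such that $n$ occurs in column $k$ but not in column $j$.

If $k>\kappa_1^-$, assign the triple to the occurrence of $n$ in column $k$. The columns beyond the first $\kappa_1^-$ have $|\kappa^+|$ entries in total. If $k\leq\kappa_1^-$, assign the triple to the absence of $n$ from column $j$. The first $\kappa_1^-$ columns have $|\kappa^-|$ absences in total. The sequence $j-gd_{n,j}$ increases in steps of at least $1$, so the arguments of $\Psi$ assigned to one occurrence or absence are at least $1$ apart. Lemma \ref{sum:lem} gives $0<\psi_T\leq C^{\|\kappa\|}$.

Consequently $\|P_\nu\|_\infty\leq C^{\|\kappa\|}\dim\kappa$, where $\dim\kappa$ is the dimension of the irreducible $GL_N$-module with highest weight $\kappa$. That module occurs in the tensor product of the module for $\kappa^+$ with the dual of the module for $\kappa^-$, so $\dim\kappa\leq\dim\kappa^+\dim\kappa^-$. Lemma \ref{dim:lem} of the appendix and Lemma \ref{norm:lem}(ii) now prove \eqref{size} with $N$ in place of $K$.

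Pushing the rods towards $y_0$ amounts to pushing the holes towards $y_1$, and the distances travelled by the holes form the conjugates of $\kappa^\pm$. By Lemma \ref{dual:lem}, the state $\tilde\nu$ therefore has a cut whose shape consists of these conjugates. Conjugation preserves $i+j$. Applying the bound just proved to $\tilde\varphi_{\tilde\nu}$, we obtain \eqref{size} with $m$ in place of $K$.
\end{proof}

\section{Eigenvalues}\label{sec4}
From now on $K$ is assumed to be sufficiently large.

\subsection{The standard cut}
For each $\nu\in\Lambda$, choose tile endpoints $y_0$ and $y_1$ nearest to $0$ and to $L/2$. They deviate from these points by at most $\frac12\max(1,g)$. Let $\kappa$ and $\sigma$ belong to this cut. The packed block contains $y_0$ and lies between $y_1-L$ and $y_1$, and the centres \eqref{cut} sum to a multiple of $L$. Hence
\begin{equation}\label{sigma}
|\sigma|\leq K_0+\tfrac12\max(1,g),\qquad N\sigma+|\kappa^+|-|\kappa^-|\in L\mathbb Z .
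\end{equation}
The pair $(\kappa,\sigma)$ determines $\nu$.

Each box $s=(i,j)$ of $\kappa^\pm$ represents a unit step of one rod. The midpoint of that step is $\pm\xi(s)$, where
\begin{equation}\label{xi}
\xi(s)=\tfrac12Ng\pm\sigma+(j-\tfrac12)-g(i-\tfrac12).
\end{equation}
If there are $N_1$ rods and $m_1$ holes between $y_0$ and $y_1$, then a box of $\kappa^+$ has $i\leq N_1$, $j\leq m_1$ and
\begin{align*}
\xi(s)&=y_0+\tfrac12(g+1)+(N_1-i)g+(j-1)\\
&=y_1-\tfrac12(g+1)-(i-1)g-(m_1-j).
\end{align*}
The same holds for $\kappa^-$ after reflection. Thus $0<\xi(s)<L/2$. We call a box \emph{cheap} if $\xi(s)$ is within $K_0/2$ of $0$ or of $L/2$. The last display shows that there are at most $CK^2$ cheap boxes.

Summing over the steps, we obtain
\begin{equation}\label{energy}
\re E_\nu=\re G(\sigma)+\sum_{s\in\kappa}\varepsilon(s),
\end{equation}
where
\begin{align*}
G(\sigma)&=\sum_j\bigl(F(\alpha\rho_j+\alpha\sigma)-F(\alpha\rho_j)\bigr),\\
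\varepsilon(s)&=f\bigl(\alpha\xi(s)+\tfrac\alpha2\bigr)-f\bigl(\alpha\xi(s)-\tfrac\alpha2\bigr).
\end{align*}

\begin{lemma}[Cost of Excitations]\label{cost:lem}
\emph{(i)} Every box $s=(i,j)$ satisfies $\varepsilon(s)>0$ and
\begin{equation*}
\varepsilon(s)\geq\gamma\bigl(1-C_1(i+j+|\sigma|)/K\bigr).
\end{equation*}
If $s$ is not cheap, then $\varepsilon(s)\geq c_1\gamma$.

\emph{(ii)} For all real $\sigma$ obeying the inequality in \eqref{sigma}, one has $|G''(\sigma)|\leq C\gamma$ and $\re G(\sigma)\geq c_2\gamma\sigma^2$.
\end{lemma}

\begin{proof}
\emph{(i)} By \eqref{W}, $f$ is a function of $-\cos\theta$ with derivative $W$. Therefore $\varepsilon(s)=2W(\theta)\sin(\frac\alpha2)\sin(\alpha\xi(s))$ for some $\theta$ within $\alpha/2$ of $\alpha\xi(s)$. The first two claims follow from $|\alpha\xi(s)-\theta_*|\leq C\alpha(i+j+|\sigma|)$ and $\sin\theta_*\asymp\alpha K$. If $s$ is not cheap, then $\sin(\alpha\xi(s))\geq\sin(\alpha K_0/2)\geq\frac12\sin\theta_*$.

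\emph{(ii)} The midpoint rule with mesh $\alpha g$ gives
\begin{equation*}
G''(\sigma)=\frac\alpha g\bigl(F'(\alpha\sigma+\theta_*)-F'(\alpha\sigma-\theta_*)\bigr)+O(\alpha^3).
\end{equation*}
The two arguments are at distance $2\alpha K_0$ modulo $2\pi$, so $|G''|\leq C\gamma$. The real part of the bracket is $f'(\theta_*+\alpha\sigma)+f'(\theta_*-\alpha\sigma)$. For $|\sigma|\leq K_0$ both arguments here lie in $[0,\pi]$, so this sum is at least $c\sin\theta_*\cos(\alpha\sigma)\geq0$. Thus $\re G''\geq c\gamma$ for $|\sigma|\leq K_0/2$, and $\re G''\geq-C\gamma/K$ on the whole range. Since $\re G$ is even and vanishes at $0$, two integrations finish the proof.
\end{proof}

\subsection{Truncating the spectral sum}
Let $\Lambda_R=\{\underline\kappa\mid\|\kappa\|\leq R\}$. When $K$ is large compared to $R$, its elements correspond bijectively to the pairs of partitions of total weight at most $R$.

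\begin{proposition}[Spectral Tail]\label{tail:prp}
For every $A\geq0$ there is a constant $C_A$ such that, for each fixed $R$,
\begin{equation*}
\limsup_{K\to\infty}\ \sup_{\gamma t\geq\log K-A}\ \sum_{\nu\in\Lambda\setminus\Lambda_R}\|\varphi_\nu\|_\infty^2\,e^{-2t\re E_\nu}\leq C_Ae^{-R}.
\end{equation*}
\end{proposition}

\begin{proof}
As $\re E_\nu\geq0$, we may take $\gamma t=\tau:=\log K-A$. We will show that for large $K$ and all $\nu$,
\begin{equation}\label{term}
\log\|\varphi_\nu\|_\infty-t\re E_\nu\leq C_A'-\|\kappa\|-c\,\sigma^2\log K,
\end{equation}
where $(\kappa,\sigma)$ comes from the standard cut.

This implies the proposition. Indeed, for given $\kappa$ the values of $\sigma$ allowed by \eqref{sigma} are $L/N\geq g$ apart. The sum of $e^{-\|\kappa\|}$ over all pairs of partitions converges, so the terms with $\|\kappa\|>R$ contribute at most $C_Ae^{-R}$. If $\|\kappa\|\leq R$ but $\nu\notin\Lambda_R$, then the multiple of $L$ in \eqref{sigma} is nonzero, whence $|\sigma|\geq g-R/N$. These terms contribute $o(1)$.

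To prove \eqref{term}, let $B(s)$ be the logarithm of the factor of the box $s$ in \eqref{size}. Fix $\delta\in(0,1)$, independent of $N$ and $m$, so small that
\begin{equation*}
(2+g)\delta K<K_0/4,\qquad 8C_1\delta\leq1,\qquad 4C_1\delta\leq c_2 .
\end{equation*}

\emph{Case $|\sigma|>\delta K$.} There are at most $CK^2\leq C\delta^{-2}\sigma^2$ cheap boxes. Hence \eqref{energy} and Lemma \ref{cost:lem} give $\re E_\nu\geq c\gamma(\|\kappa\|+\sigma^2)$. On the other hand,
\begin{equation*}
\sum_sB(s)\leq\|\kappa\|\log(2C_0)+2\sum_{i+j\leq K}\log\frac K{i+j}\leq C(\|\kappa\|+\sigma^2),
\end{equation*}
because the last sum is $O(K^2)$. Since $\tau\sim\log K$, this proves \eqref{term}.

\emph{Case $|\sigma|\leq\delta K$.} Call a box \emph{near} if $i+j\leq\delta K$, and \emph{far} otherwise. By \eqref{xi}, near boxes satisfy $\frac34K_0<\xi<\frac12L-\frac34K_0$.

Suppose that a column contains a box with $\xi\leq K_0/2$. Its top box has $\xi\geq\xi(1,1)>\frac34K_0$, and $\xi$ decreases down the column in steps of $g$. The column thus has at least $K_0/(4g)-1$ boxes with $\frac12K_0<\xi\leq\frac34K_0$, which are far and not cheap. It has at most $K_0/(2g)+1$ boxes with $\xi\leq K_0/2$. The same argument applies to the rows and to $\frac12L-\xi$, with steps of $1$. Hence at least a quarter of the far boxes are not cheap. If there are $n_{\rm far}$ far boxes, then for large $K$
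\begin{equation*}
\sum_{s\text{ far}}\bigl(B(s)-t\varepsilon(s)\bigr)\leq n_{\rm far}\bigl(\log(C_0+C_0/\delta)-\tfrac14c_1\tau\bigr)\leq-n_{\rm far}.
\end{equation*}

For a near box put $n=i+j$. On the range $2\leq n\leq\delta K$ we have $n\log K\leq2\delta K\log n$ when $K$ is large. If $n\geq|\sigma|$, Lemma \ref{cost:lem}(i) therefore gives
\begin{equation*}
B(s)-t\varepsilon(s)\leq\log\frac{2C_0K}{n}-\tau+\frac{2C_1n\log K}{K}\leq\log(2C_0)+A-\tfrac12\log n .
\end{equation*}
The right side is at most $-1$, except for a number of boxes bounded in terms of $A$. If $n<|\sigma|$, the same bound holds after adding $C_1\delta\log K$, and there are at most $\sigma^2$ such boxes. These additions total at most $\frac14c_2\sigma^2\log K$, whereas $t\re G(\sigma)\geq\frac34c_2\sigma^2\log K$. Adding the contributions proves \eqref{term}.
\end{proof}

\section{Cutoff}\label{sec5}

\subsection{The limit profile}
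Let $d_t(\mu)=\frac12\sum_\lambda|T_t(\mu,\lambda)-\pi(\lambda)|$ be the total variation distance to equilibrium, and let $\erf(x)=\frac2{\sqrt\pi}\int_0^xe^{-y^2}dy$. For the Bernoulli walk, times are rounded to integers. This is harmless because $\gamma\to0$.

\begin{theorem}[Cutoff Profile]\label{cutoff:thm}
Fix $g>0$, and consider the Poisson walk with fixed $v\in[0,1]$ or the Bernoulli walk with fixed $u\in(0,1)$. Let $\gamma$ be given by \eqref{gamma}, fix $A>0$, and let $K=\min(N,m)\to\infty$.

\emph{(i)} Uniformly in $\mu\in\Lambda$ and in $|\gamma t-\log K|\leq A$,
\begin{equation*}
d_t(\mu)=\erf\bigl(\tfrac12\sqrt g\,|X(\mu)|\,e^{-\gamma t}\bigr)+o(1).
\end{equation*}

\emph{(ii)} With the same uniformity,
\begin{equation*}
\sum_\lambda\frac{T_t(\mu,\lambda)^2}{\pi(\lambda)}=\exp\bigl(2g\,|X(\mu)|^2e^{-2\gamma t}\bigr)+o(1).
\end{equation*}

\emph{(iii)} The walk has cutoff with window $1/\gamma$. More precisely, for every $s\in\mathbb R$,
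\begin{equation*}
\max_{\mu\in\Lambda}d_t(\mu)\longrightarrow\erf(e^{-s})\qquad\text{at}\quad t=\frac1\gamma\Bigl(\log\frac{\sqrt g\,[Ng]}{2\,[g]}+s\Bigr),
\end{equation*}
and the packed state $\mu=0$ attains this limit.
\end{theorem}

\subsection{Proof of Theorem \ref{cutoff:thm}}
Part \emph{(iii)} follows from \emph{(i)}, because $|X|\leq X(0)=M\asymp K$. For \emph{(i)} and \emph{(ii)} it suffices to take an arbitrary admissible sequence $(N,m,\mu,t)$ and to verify the claims along a subsequence. In Steps 1--3 the pair $\kappa=(\kappa^+;\kappa^-)$ is fixed.

Let $\mathcal S$ be the complex algebra of symmetric functions with the Jack inner product of parameter $1/g$ \cite[VI.10]{mac}. Let $\mathsf P_\lambda$ be the monic Jack functions. They are orthogonal with $\|\mathsf P_\lambda\|^2=1/\mathsf b_\lambda$, where $\mathsf b_\lambda=\lim_{L\to\infty}b_\lambda$. The adjoint of multiplication by $p_1$ is $p_1^\perp=g^{-1}\partial/\partial p_1$. Write $\mathsf P_\lambda\langle\zeta\rangle$ for the specialization $p_1=\zeta$, $p_2=p_3=\cdots=0$. The Cauchy identity gives
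\begin{equation}\label{cauchy}
\sum_{|\lambda|=n}\mathsf b_\lambda\,\mathsf P_\lambda\langle\zeta\rangle\,\mathsf P_\lambda=\frac{(g\zeta p_1)^n}{n!}.
\end{equation}
We shall compare $\varphi_\kappa$ with the orthonormal vectors
\begin{equation*}
\mathsf e_\kappa=\sqrt{\mathsf b_{\kappa^+}\mathsf b_{\kappa^-}}\ \mathsf P_{\kappa^+}\otimes\mathsf P_{\kappa^-}\in\mathcal S\otimes\mathcal S .
\end{equation*}
Jack functions were used in a related way in \cite{jia-mat}, to obtain Gaussian limits for the continuous circular ensembles.

\emph{Step 1: the eigenvalues.} The centres of the rods of $\underline\kappa$ are given by \eqref{cut} with $\sigma=(|\kappa^-|-|\kappa^+|)/N$. By Lemma \ref{cost:lem}(ii), $G(\sigma)=\sigma G'(0)+O(\gamma/N^2)$. The number $G'(0)$ is purely imaginary, since $G(-\sigma)=\overline{G(\sigma)}$. Each box of $\kappa^+$ adds $\alpha F'(\theta_*)+O(\alpha^2)$ to $E_\kappa$, and each box of $\kappa^-$ adds $\alpha\overline{F'(\theta_*)}+O(\alpha^2)$. Hence
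\begin{equation}\label{linear}
E_\kappa=|\kappa^+|\,\omega+|\kappa^-|\,\overline\omega+O(\gamma/K),\qquad\omega=\alpha F'(\theta_*)-G'(0)/N .
\end{equation}
Here $\re\omega=\gamma$ and $t\gamma/K\to0$. Passing to a subsequence, we may assume that $X(\mu)/K\to x$ and $Ke^{-t\omega}\to y$. Put $\zeta=xy$, so that $|X(\mu)|e^{-\gamma t}\to|\zeta|$.

\emph{Step 2: the norms and the Pieri rule.} In the product \eqref{norm} for $h_\kappa$, consider first the pairs $j<k\leq N-\ell(\kappa^-)$. They telescope as in Lemma \ref{norm:lem}(i) to $1/b_{\kappa^+}$ times finitely many ratios $[Ng+O(1)]/[Ng+O(1)]$. These ratios tend to $1$, because $Ng$ is at distance at least $2K_0$ from $0$ and $L$. The pairs $\ell(\kappa^+)<j<k$ behave likewise, and the pairs common to both families contribute nothing. The remaining pairs give finitely many factors $\Phi(Ng+O(1))\to1$. Thus
\begin{equation}\label{normlimit}
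h_\kappa\longrightarrow1/(\mathsf b_{\kappa^+}\mathsf b_{\kappa^-}).
\end{equation}

For fixed $r$ and large $K$, the Pieri rule \cite[VI (6.24)(iv)]{mac} reads
\begin{equation}\label{pieri}
e_rP_\kappa=\sum_J\psi'_J\,P_{\kappa+1_J},\qquad\psi_J'=\prod_{\substack{j<k\\ j\notin J,\ k\in J}}\Phi\bigl(\kappa_j-\kappa_k-1+(k-j)g\bigr).
\end{equation}
The sum is over the sets $J$ of size $r$ for which $\kappa+1_J$ is weakly decreasing. Such a set adds a vertical strip to $\kappa^+$ and removes one from $\kappa^-$, so the number of terms is bounded. By Lemma \ref{sum:lem} we have $\psi_J'\leq C^r$. If nothing is removed from $\kappa^-$, then $\psi'_J$ is a fixed finite product, and it tends to the corresponding coefficient in $e_r\mathsf P_{\kappa^+}$.

Complex conjugation interchanges $P_{(\kappa^+;\kappa^-)}$ and $P_{(\kappa^-;\kappa^+)}$, and multiplication by $\overline X$ is adjoint to multiplication by $X=e_1$. So the case $r=1$ of \eqref{pieri}, with \eqref{normlimit}, also determines the limits of the coefficients that remove a box. We conclude that multiplication by $X$ changes $\|\kappa\|$ by $\pm1$, and that its matrix elements between the $\varphi_\kappa$ converge to those of
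\begin{equation*}
\mathcal X=p_1\otimes1+1\otimes p_1^\perp
\end{equation*}
between the $\mathsf e_\kappa$.

\emph{Step 3: the values at the initial state.} By Proposition \ref{size:prp} and Lemma \ref{norm:lem}(ii), the numbers $K^{-\|\kappa\|}P_\kappa(\mu)$ are bounded. After a diagonal extraction they converge for all $\kappa$. Let $U$ be the linear functional on $\mathcal S\otimes\mathcal S$ that sends $\mathsf P_{\kappa^+}\otimes\mathsf P_{\kappa^-}$ to this limit.

For fixed $l$ we have $|p_l(z(\mu))|\leq N$, and also $p_l(z(\mu))=O(m)$ by \eqref{power}. Newton's identities then give $K^{-r}e_r(z(\mu))\to x^r/r!$. Evaluate \eqref{pieri} at $\mu$ and divide by $K^{\|\kappa\|+r}$. The terms that remove a box vanish in the limit, and we obtain
\begin{equation*}
U(e_ra\otimes b)=\frac{x^r}{r!}\,U(a\otimes b)\qquad(a,b\in\mathcal S).
\end{equation*}
By conjugation, the same relation holds in the second factor with $\overline x$. Since the $e_r$ generate $\mathcal S$ and $U(1\otimes1)=1$, it follows that $U(a\otimes b)=a\langle x\rangle\,b\langle\overline x\rangle$. Together with \eqref{linear} and \eqref{normlimit}, this yields
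\begin{equation}\label{coefficient}
e^{-tE_\kappa}\varphi_\kappa(\mu)\longrightarrow\sqrt{\mathsf b_{\kappa^+}\mathsf b_{\kappa^-}}\ \mathsf P_{\kappa^+}\langle\zeta\rangle\,\mathsf P_{\kappa^-}\langle\overline\zeta\rangle .
\end{equation}

\emph{Step 4: the Gaussian limit.} Let $Z$ be a complex Gaussian variable with density proportional to $e^{-g|Z|^2}$. Define the complex Hermite polynomials by
\begin{equation*}
\exp\bigl(aZ+b\overline Z-ab/g\bigr)=\sum_{k,l\geq0}H_{k,l}(Z,\overline Z)\,\frac{a^kb^l}{k!\,l!}.
\end{equation*}
The relation $p_1^\perp p_1-p_1p_1^\perp=1/g$ shows that $\mathcal X$ commutes with $\mathcal X^*$, and that
\begin{equation}\label{wick}
H_{k,l}(\mathcal X,\mathcal X^*)(1\otimes1)=p_1^k\otimes p_1^l .
\end{equation}
By Step 2, the $\pi$-mean of $H_{k,l}(X,\overline X)$ therefore tends to $0$ unless $k=l=0$. So all moments of $X$ under $\pi$ converge to those of $Z$, and $X$ converges to $Z$ in law.

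The polynomials
\begin{equation*}
H_R(Z)=\sum_{k+l\leq R}H_{k,l}(Z,\overline Z)\,\frac{(g\overline\zeta)^k(g\zeta)^l}{k!\,l!}
\end{equation*}
converge in Gaussian mean square, as $R\to\infty$, to
\begin{equation*}
H(Z)=\exp\bigl(2g\re(\overline\zeta Z)-g|\zeta|^2\bigr).
\end{equation*}
This is the density of the law of $Z+\zeta$ with respect to that of $Z$.

The function $H_R(X)$ lies in the span of the $\varphi_\kappa$ with $\|\kappa\|\leq R$. By Step 2, \eqref{wick} and \eqref{cauchy}, its coefficient at $\varphi_\kappa$ converges to the complex conjugate of the right side of \eqref{coefficient}. The real function $\varrho=T_t(\mu,\cdot)/\pi$ has, by \eqref{kernel}, the complex conjugate of the left side as its coefficient at $\varphi_\kappa$. Proposition \ref{tail:prp} controls all other coefficients of $\varrho$, so
\begin{equation*}
\limsup\ \|\varrho-H_R(X)\|_{L^2(\pi)}^2\leq C_Ae^{-R}.
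\end{equation*}

For fixed $R$, the convergence of moments implies that the $\pi$-means of $|H_R(X)-1|$ and $H_R(X)^2$ tend to the corresponding Gaussian means. Letting $R\to\infty$, we find
\begin{equation*}
d_t(\mu)\longrightarrow\tfrac12\mathbb E\,|H(Z)-1|,\qquad\|\varrho\|^2_{L^2(\pi)}\longrightarrow\mathbb E\,H(Z)^2=e^{2g|\zeta|^2}.
\end{equation*}
The first limit is the total variation distance between two real Gaussians of variance $1/(2g)$ whose means differ by $|\zeta|$. It equals $\erf(\frac12\sqrt g\,|\zeta|)$. This proves \emph{(i)} and \emph{(ii)}. \qed

\begin{note}
The theorem also holds for the Bernoulli walk with $u=1$, provided that $\theta_*\leq\pi-\eta$ for a fixed $\eta>0$. In this case $F$ is singular at $\theta=\pi$. Modify it on $\pi-\eta/2<|\theta|\leq\pi$ so that it has the properties listed in and above \eqref{W}, without increasing $W$. This does not increase any $\re E_\nu$, so Proposition \ref{tail:prp} remains valid for the original eigenvalues. For large $K$ it changes neither $\gamma$ nor the $E_\nu$ with $\nu\in\Lambda_R$, so Steps 1--4 are unaffected.
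\end{note}

\section{Epilogue}\label{sec6}
When $g$ is an integer, so is $L$, and the rods can be followed on the ring $\mathbb Z/L\mathbb Z$ without recentring. The state space is then the set $\Omega$ of $N$-element subsets of $\mathbb Z/L\mathbb Z$ whose points are at least $g$ apart. The jumps keep the weights $V_J$. The stationary law is obtained from $\pi$ by placing one rod uniformly on the ring. For $g=1$ these are the classical noncolliding walks on a cycle.

\begin{corollary}[Walks on a Ring]
For integral $g$, Theorem \ref{cutoff:thm} holds for the walks on $\Omega$, with $X=\sum_je^{\mathrm i\alpha x_j}$ and with the same cutoff time and profile.
\end{corollary}

\begin{proof}
On $\Omega$ the operator $D_N$ is the rotation by one site, and backward jumps are governed by $D_{N-1}D_N^{-1}$. Proposition \ref{data:prp}(i) gives $D_r^*=D_{N-r}D_N^{-1}$. For $\kappa\in\mathbb Z^N$ with $\underline\kappa\in\Lambda$, evaluate the Laurent polynomial $(z_1\cdots z_N)^{\kappa_N}P_{\underline\kappa}(z)$ at $z_j=e^{\mathrm i\alpha x_j}$. This is a joint eigenfunction, and its eigenvalues are the elementary symmetric polynomials in the $e^{\mathrm i\alpha(\kappa_j+\rho_j)}$. Modulo $L$, the sets $\{\kappa_j+\rho_j\}$ run through all translates by $\rho_1$ of elements of $\Omega$. Choosing one $\kappa$ for each set gives $|\Omega|$ orthogonal eigenfunctions, hence a basis.

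These functions have the same moduli and norms as the $P_{\underline\kappa}$ on $\Lambda$, so Proposition \ref{size:prp} applies to them. In Section \ref{sec4}, the congruence in \eqref{sigma} is replaced by $\sigma\in\mathbb Z$, and $\Lambda_R$ by the labels with $\|\kappa\|\leq R$ and $\sigma=0$. The estimate \eqref{term} did not use the congruence, so Proposition \ref{tail:prp} follows as before. Step 1 holds with $\omega=\alpha F'(\theta_*)$, and Steps 2--4 apply to the Laurent polynomials without change.
\end{proof}

\appendix

\section{An estimate for Weyl dimensions}\label{app}

\begin{lemma}\label{dim:lem}
There is an absolute constant $C$ such that, for every partition $\lambda$ with at most $N$ parts, the corresponding $GL_N$-module satisfies
\begin{equation*}
\dim\lambda\leq\prod_{(i,j)\in\lambda}C\Bigl(1+\frac N{i+j}\Bigr).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the product of the hook lengths of $\lambda$. The hook-content formula reads $\dim\lambda=\mathcal H^{-1}\prod(N+j-i)$. It therefore suffices to show that $\prod(i+j)\leq C^{|\lambda|}\mathcal H$.

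Let $d$ be the number of diagonal boxes. Split the diagram into the row segments $j\geq i$, of lengths $a_1,\ldots,a_d$, and the column segments $i>j$, of lengths $b_1,\ldots,b_d$. A standard tableau is determined by the sets of entries in these segments. There are $|\lambda|!/\mathcal H$ standard tableaux, so
\begin{equation*}
\mathcal H\geq\prod_{1\leq n\leq d}a_n!\,b_n!\geq\prod_{(i,j)\in\lambda}\tfrac12\bigl(|i-j|+1\bigr).
\end{equation*}
Every box has $i+j\leq|i-j|+2d$. Hence the ratio $(i+j)/(|i-j|+1)$ is at most $3$ when $|i-j|\geq d$. For $1\leq n\leq d$, at most $2d$ boxes have $|i-j|+1=n$, and for them the ratio is at most $3d/n$. The product of all ratios is thus at most
\begin{equation*}
3^{|\lambda|}\bigl(d^d/d!\bigr)^{2d}\leq3^{|\lambda|}e^{2d^2}\leq(3e^2)^{|\lambda|}. \qedhere
\end{equation*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{ben-tar} A. Ben-Hamou and P. Tarrago, preprint on the mixing time of noncolliding particles on the discrete circle (cited from memory).

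\bibitem{bor-gor-gui} A. Borodin, V. Gorin, and A. Guionnet, \emph{Gaussian asymptotics of discrete $\beta$-ensembles}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{125} (2017).

\bibitem{bou-cha-lab} J. Boursier, D. Chafa\"{\i}, and C. Labb\'e, \emph{Universal cutoff for Dyson Ornstein Uhlenbeck process}, Probab. Theory Related Fields \textbf{185} (2023).

\bibitem{dia-sha} P. Diaconis and M. Shahshahani, \emph{Generating a random permutation with random transpositions}, Z. Wahrsch. Verw. Gebiete \textbf{57} (1981).

\bibitem{die-gor} J.F. van Diejen and T. G\"orbe, \emph{Elliptic Ruijsenaars difference operators on bounded partitions}, arXiv preprint (2021).

\bibitem{die-vin} J.F. van Diejen and L. Vinet, \emph{The quantum dynamics of the compactified trigonometric Ruijsenaars-Schneider model}, Comm. Math. Phys. \textbf{197} (1998).

\bibitem{dys} F.J. Dyson, \emph{A Brownian-motion model for the eigenvalues of a random matrix}, J. Math. Phys. \textbf{3} (1962).

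\bibitem{gor-hua} V. Gorin and J. Huang, \emph{Dynamical loop equation}, Ann. Probab. \textbf{52} (2024).

\bibitem{gor-shk} V. Gorin and M. Shkolnikov, \emph{Multilevel Dyson Brownian motions via Jack polynomials}, Probab. Theory Related Fields \textbf{163} (2015).

\bibitem{gui-lec-tar} J. Guilhot, C. Lecouvey, and P. Tarrago, \emph{Quantum cohomology of the Grassmannian and unitary Dyson Brownian motion}, arXiv preprint (2022).

\bibitem{hua} J. Huang, \emph{$\beta$-nonintersecting Poisson random walks: law of large numbers and central limit theorems}, Int. Math. Res. Not. (2021).

\bibitem{jia-mat} T. Jiang and S. Matsumoto, \emph{Moments of traces of circular beta-ensembles}, Ann. Probab. \textbf{43} (2015).

\bibitem{lac} H. Lacoin, \emph{The cutoff profile for the simple exclusion process on the circle}, Ann. Probab. \textbf{44} (2016).

\bibitem{mac} I.G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, second edition, Clarendon Press, Oxford, 1995.

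\bibitem{mel} P.-L. M\'eliot, \emph{The cut-off phenomenon for Brownian motions on compact symmetric spaces}, Potential Anal. \textbf{40} (2014).

\bibitem{pet} L. Petrov, \emph{Noncolliding Macdonald walks with an absorbing wall}, SIGMA \textbf{18} (2022).

\bibitem{sal} J. Salez, \emph{Cutoff for non-negatively curved diffusion processes}, arXiv preprint (2025).

\bibitem{tey} L. Teyssier, \emph{Limit profile for random transpositions}, Ann. Probab. \textbf{48} (2020).

\end{thebibliography}

\end{document}
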